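\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Green and Lempert functions: a short proof]
{A short proof that Green and Lempert functions differ
for equally weighted poles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Lelong's pluricomplex Green function with several poles \cite{Lelong}
is an envelope of plurisubharmonic functions, and one would like to
compute it from analytic discs, using one preimage for each pole. We
give the definitions with all weights equal to one. If $\Omega$ is a
domain in $\C^n$ and $S=\{a_1,\dots,a_N\}\subset\Omega$, the Green
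function is
\begin{multline*}
G_S(z):=\sup\{u(z): u\in PSH_-(\Omega),\\
u(x)\le\log\|x-a_j\|+O(1)\text{ as }x\to a_j,\ 1\le j\le N\},
\end{multline*}
where $PSH_-$ stands for the negative plurisubharmonic functions.
With $\D$ the unit disc, Coman's Lempert function \cite{Coman} is
\begin{multline*}
\ell_S(z):=\inf\Big\{\sum_{j=1}^N\log|\zeta_j|:
\exists\,\varphi\in\mathcal O(\D,\Omega),\\
\varphi(0)=z,\ \varphi(\zeta_j)=a_j,\ 1\le j\le N\Big\}.
\end{multline*}

One always has $G_S\le\ell_S$. The two functions agree for one pole in
a convex domain, by Lempert's theorem \cite{Lempert}, and for two poles
in the ball \cite{Coman} or in the bidisc \cite{KTZ}. Coman conjectured
that they agree in bounded convex domains for arbitrary poles and
weights. Carlehed and Wiegerinck \cite{CW} disproved this using unequal
weights. Thomas and Trao \cite[Theorem 6.2]{TT} then disproved it for
equal weights: in the bidisc, with poles $(\pm a,0)$ and $(\pm a,\eps)$,
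the difference $\ell_S-G_S$ at $(0,\gamma)$ stays bounded away from zero
as $\eps\to0$, whenever $|a|^{3/2}<|\gamma|<|a|$.

The purpose of this note is to give a short proof of their theorem,
which needs only the Schwarz Lemma, Montel's theorem and the maximum
principle. It applies to any two distinct non-zero points $a,b$ in place
of $a,-a$.

The proof in \cite{TT} takes a limit of almost extremal discs, and then
distinguishes cases according to which preimages of the poles collide
and which ones escape to the circle. Most cases are settled by comparison
with generalized Lempert functions, whose monotonicity and extremal discs
have to be studied beforehand. Other counterexamples were found later.
Thomas \cite{Thomas} obtained one with three poles, through a chain of
estimates. Nikolov and Zwonek \cite[Theorem 7]{NZ} gave a short argument
for a fixed product of two-point sets, by counting the poles met by an
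extremal disc and computing with M\"obius maps. They work at points where
the Green functions of the two factors are equal, so that both
coordinates of the disc are rigid. The points considered in
\cite[Theorem 6.2]{TT} are not of this kind.

Our ingredients come from \cite{TT} and \cite{NZ}. The passage to a limit
disc and the use of the Schwarz Lemma on its second coordinate are from
\cite[Theorem 6.2]{TT}, and the obstruction given by a single critical
point is from \cite[Proposition 5.3]{TT}. As in \cite{NZ}, we begin by
forcing a coordinate to be a Blaschke product of degree at most two. The
simplification comes from passing to the limit in the Schwarz
inequalities themselves, which remain valid wherever the preimages go,
and from estimating the \emph{square} of the second coordinate. The one
inequality \eqref{key} then covers all configurations. The case analysis,
the generalized Lempert functions, and the results on monotonicity and on
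the existence of extremal discs are no longer needed.

Section \ref{defns} fixes the notation. In Section \ref{green} we verify
the known value of the Green function, so that the note is
self-contained. Section \ref{mcex} contains the estimate for the Lempert
function (Proposition \ref{lempert}) and the counterexample
(Theorem \ref{main}).

\section{Definitions}
\label{defns}

Throughout, $a$ and $b$ are distinct points of $\D\setminus\{0\}$,
$\gamma\in\D$, and $z=(0,\gamma)$.

\begin{defn}
For $\eps\in\D\setminus\{0\}$, let $G^\eps$ and $L^\eps$ be the functions
$G_S$ and $\ell_S$ of the bidisc $\D^2$ for
$$
S=\{(a,0),\ (a,\eps),\ (b,0),\ (b,\eps)\}.
$$
Let $G^0$ be the supremum of all $u\in PSH_-(\D^2)$ such that, for
$c=a$ and $c=b$,
$$
u(x)\le\max\{\log|x_1-c|,\,2\log|x_2|\}+O(1)\quad\text{as }x\to(c,0).
$$
\end{defn}

Thus $G^0$ is the generalized Green function, in the sense of Lelong and
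Rashkovskii \cite{LR}, which is called $G_{aVbV}$ in \cite{TT}.

For $\xi$ in the \emph{closed} disc and $\zeta\in\D$, put
$$
\phi_\xi(\zeta):=\frac{\xi-\zeta}{1-\overline\xi\zeta}.
$$
This is continuous in $(\xi,\zeta)\in\overline\D\times\D$, and
$\phi_\xi(0)=\xi$. If $|\xi|<1$, then $\phi_\xi$ is an involutive
automorphism of $\D$. If $|\xi|=1$, it is the constant $\xi$.

We use the Schwarz Lemma in the following form. \emph{Let $C$ be a finite
product of functions $\phi_\xi$. If $h\in\mathcal O(\D,\D)$ vanishes at
each zero of $C$ to at least the same order as $C$, then $|h|\le|C|$ on
$\D$.}

\section{The Green function in the bidisc}
\label{green}

For $\eps\ne0$ the next lemma is a case of Edigarian's product property
\cite{Edigarian}, which is quoted for this purpose in \cite{TT}. We check
it directly, by the standard device of taking a maximum over the fibres
of a proper map (compare \cite{EZ}).

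\begin{lemma}
\label{valueG}
If $0<|\gamma|^2<|ab|$, then $G^\eps(z)=\log|ab|$ for all $\eps$ close
enough to $0$, including $\eps=0$.
\end{lemma}

\begin{proof}
Put $P:=\phi_a\phi_b$, $Q(w):=w\phi_\eps(w)$ and
$$
U(x):=\log\max\{|P(x_1)|,|Q(x_2)|\}.
$$
Whether or not $\eps=0$, the competitors for $G^\eps$ are the
$u\in PSH_-(\D^2)$ with $u\le U+O(1)$ near the poles. Since $U$ is one of
them, $G^\eps(z)\ge\log|ab|$.

Take $\eps$ so small that $\phi_\eps(\gamma)\ne\gamma$ and that
$\lambda:=Q(\gamma)/(ab)$ lies in $\D$. As $Q$ is a Blaschke product of
degree two, for each $\zeta\in\D$ the equation $Q(w)=\lambda P(\zeta)$ is
a quadratic equation in $w$ with both roots in $\D$. Its discriminant is
rational in $\zeta$, and is non-zero at $\zeta=0$, where the roots are
$\gamma$ and $\phi_\eps(\gamma)$. So the roots are locally holomorphic in
$\zeta$ outside a finite set $E$ with $0\notin E$. Given a competitor
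$u$, the function
$$
v(\zeta):=\max\{u(\zeta,w):Q(w)=\lambda P(\zeta)\}-\log|P(\zeta)|
$$
is therefore subharmonic on $\D\setminus(E\cup\{a,b\})$.

The points $(\zeta,w)$ in this formula satisfy
$U(\zeta,w)=\log|P(\zeta)|$, and they approach the poles when $\zeta$
tends to $a$ or $b$. Together with $u<0$, this shows that $v$ is bounded
above, so it extends subharmonically to $\D$. Moreover
$\limsup_{|\zeta|\to1}v(\zeta)\le0$, because $|P(\zeta)|\to1$. By the
maximum principle, $u(z)-\log|ab|\le v(0)\le0$.
\end{proof}

\section{The main counterexample}
\label{mcex}

\begin{prop}
\label{lempert}
If $\liminf_{\eps\to0}L^\eps(z)\le\log|ab|$, then
$$
|\gamma|^2\le|ab|\max\{|a|,|b|\}.
$$
\end{prop}

\begin{proof}
By hypothesis there are non-zero $\eps_k\to0$ and discs
$(f_k,g_k)\in\mathcal O(\D,\D^2)$ which send $0$ to $(0,\gamma)$, and
points $\alpha_k,\alpha'_k,\beta_k,\beta'_k$ to $(a,0)$, $(a,\eps_k)$,
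$(b,0)$, $(b,\eps_k)$ respectively, with
$\limsup_k|\alpha_k\alpha'_k\beta_k\beta'_k|\le|ab|$. These four points
are distinct, so the Schwarz Lemma gives
$$
|\phi_a\circ f_k|\le|\phi_{\alpha_k}\phi_{\alpha'_k}|,\qquad
|\phi_b\circ f_k|\le|\phi_{\beta_k}\phi_{\beta'_k}|.
$$
Along a subsequence, the four points converge to
$\alpha,\alpha',\beta,\beta'\in\overline\D$, and $(f_k,g_k)$ converges
locally uniformly to a map $(f,g)$. Since $f(0)=0$ and $g(0)=\gamma$,
both $f$ and $g$ take their values in $\D$. Put
$A:=\phi_\alpha\phi_{\alpha'}$ and $B:=\phi_\beta\phi_{\beta'}$. The
zeros of $AB$ are those of the four limit points which lie in $\D$, and
$g$ vanishes at each of them because $\eps_k\to0$. In the limit,
$$
|\phi_a\circ f|\le|A|,\qquad|\phi_b\circ f|\le|B|,\qquad
|A(0)B(0)|\le|ab|.
$$
At the origin the first two inequalities read $|a|\le|A(0)|$ and
$|b|\le|B(0)|$, so the third forces equality in both. By the maximum
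principle,
\begin{equation}
\label{rigid}
\phi_a\circ f=\omega A,\qquad\phi_b\circ f=\omega'B
\end{equation}
for some constants $\omega,\omega'$ of modulus one.

Since $a\ne b$, \eqref{rigid} shows that $A$ and $B$ have no common zero.
Nor can they both have a double zero: if $B=\phi_\beta^2$ with
$\beta\in\D$, then $\beta$ is the only critical point of
$f=\phi_b\circ(\omega'\phi_\beta^2)$ in $\D$, while a double zero of $A$
would be another one. Exchanging $a$ and $b$ if necessary, we may assume
that the zeros of $A$ are simple. Then every zero of $A^2B$ has order at
most two and is a zero of $g$. The Schwarz Lemma, applied to $g^2$, gives
\begin{equation}
\label{key}
|g|^2\le|A|^2|B|.
\end{equation}
At the origin, this says that $|\gamma|^2\le|a|^2|b|$.
\end{proof}

\begin{thm}
\label{main}
Let $a,b\in\D\setminus\{0\}$ be distinct, and let $z=(0,\gamma)$ with
\begin{equation}
\label{range}
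|ab|\max\{|a|,|b|\}<|\gamma|^2<|ab|.
\end{equation}
Then $\liminf_{\eps\to0}L^\eps(z)>G^0(z)$, and for all
$\eps\in\C\setminus\{0\}$ of small enough modulus,
$$
G^\eps(z)<L^\eps(z).
$$
In particular, Coman's conjecture is false for four poles of weight one
in the bidisc.
\end{thm}

\begin{proof}
By Proposition \ref{lempert}, $\liminf_{\eps\to0}L^\eps(z)>\log|ab|$. By
Lemma \ref{valueG}, $\log|ab|=G^0(z)=G^\eps(z)$ for small $\eps$.
\end{proof}

For $b=-a$, condition \eqref{range} becomes $|a|^{3/2}<|\gamma|<|a|$, and
Theorem \ref{main} is exactly \cite[Theorem 6.2]{TT}. The exponent $3/2$
given by \eqref{key} is sharp, since the proof of
\cite[Theorem 6.3]{TT} shows that $L^\eps(z)$ tends to $\log|a|^2$ when
$b=-a$ and $|a|^2<|\gamma|\le|a|^{3/2}$.

\begin{thebibliography}{99}

\bibitem{CW}
M. Carlehed, J. Wiegerinck, \emph{Le c\^one des fonctions
plurisousharmoniques n\'egatives et une conjecture de Coman},
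Ann. Polon. Math. \textbf{80} (2003), 93--108.

\bibitem{Coman}
D. Coman, \emph{The pluricomplex Green function with two poles of the
unit ball of $\C^n$}, Pacific J. Math. \textbf{194} (2000), 257--283.

\bibitem{Edigarian}
A. Edigarian, \emph{Remarks on the pluricomplex Green function},
Univ. Iagel. Acta Math. \textbf{37} (1999), 159--164.

\bibitem{EZ}
A. Edigarian, W. Zwonek, \emph{Invariance of the pluricomplex Green
function under proper mappings with applications},
Complex Variables Theory Appl. \textbf{35} (1998), 367--380.

\bibitem{KTZ}
\L. Kosi\'nski, P. J. Thomas, W. Zwonek, \emph{Coman conjecture for the
bidisc}, Pacific J. Math. \textbf{287} (2017), 411--422.

\bibitem{Lelong}
P. Lelong, \emph{Fonction de Green pluricomplexe et lemmes de Schwarz
dans les espaces de Banach}, J. Math. Pures Appl. \textbf{68} (1989),
319--347.

\bibitem{LR}
P. Lelong, A. Rashkovskii, \emph{Local indicators for plurisubharmonic
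functions}, J. Math. Pures Appl. \textbf{78} (1999), 233--247.

\bibitem{Lempert}
L. Lempert, \emph{La m\'etrique de Kobayashi et la repr\'esentation des
domaines sur la boule}, Bull. Soc. Math. France \textbf{109} (1981),
427--474.

\bibitem{NZ}
N. Nikolov, W. Zwonek, \emph{On the product property for the Lempert
function}, Complex Var. Theory Appl. \textbf{50} (2005), 939--952;
arXiv:math/0409431.

\bibitem{Thomas}
P. J. Thomas, \emph{Green versus Lempert functions: a minimal example},
Pacific J. Math. \textbf{257} (2012), 189--197.

\bibitem{TT}
P. J. Thomas, N. V. Trao, \emph{Pluricomplex Green and Lempert functions
for equally weighted poles}, Ark. Mat. \textbf{41} (2003), 381--400.
Statement numbers refer to the preprint of June 2002,
arXiv:math/0206214.

\end{thebibliography}

\end{document}
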